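\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Que}[Theo]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title{Harder-Narasimhan types of Frobenius pull-backs in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth projective curve of genus $g\geq2$ in characteristic $p$, consecutive Harder-Narasimhan slopes of the Frobenius pull-back of a stable bundle differ by at most $2g-2$. We prove a converse, on every curve and in every rank $r$. If $p>2r$, then every polygon whose degree is divisible by $p$ and whose slopes satisfy $\lceil\mu_i\rceil-\lfloor\mu_{i+1}\rfloor\leq 2g-2$ occurs. If $p>r$, the same holds without the rounding for a suitable multiple of the polygon. As an application we construct ideals with stable syzygy bundle and prescribed Hilbert-Kunz multiplicity.
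\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F:X\rightarrow X'$ be the relative Frobenius morphism. A \emph{type} of rank $r$ is a sequence of pairs of integers
\begin{equation*}
\tau=\big((r_1,d_1),\dots,(r_m,d_m)\big),\qquad r_i>0,\qquad r_1+\dots+r_m=r,
\end{equation*}
whose slopes $\mu_i=d_i/r_i$ are strictly decreasing. The type of a vector bundle lists the ranks and degrees of its Harder-Narasimhan quotients. We say that $\tau$ is \emph{realizable} if it is the type of $F^*E$ for a stable bundle $E$ on $X'$. In other words, the stratum indexed by $\tau$ in the Frobenius stratification of the moduli space of stable bundles is not empty. By a theorem of Shepherd-Barron \cite{SB98} and Sun \cite{Sun99}, a realizable type satisfies
\begin{equation}\label{admissible}
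p\mid d_1+\dots+d_m\qquad\text{and}\qquad\mu_i-\mu_{i+1}\leq2g-2\quad\text{for } 1\leq i<m.
\end{equation}
A type with these two properties will be called \emph{admissible}.

Stable bundles with unstable Frobenius pull-back go back to Gieseker \cite{Gie73}, and the first problem about the Frobenius stratification is to decide which strata are non-empty. Joshi, Ramanan, Xia and Yu described the stratification for $r=p=2$ in \cite{JRXY06}. Lange and Pauly studied rank two in arbitrary characteristic in \cite{LP08}, and Li treated the case $r=p=3$, $g=2$ in \cite{Li19}. In arbitrary rank the work known to us centres on the extremal type, with all $r_i=1$ and all gaps equal to $2g-2$. Joshi and Pauly proved in \cite{JP15} that for large $p$ it is realized by the dormant opers; see also \cite{Wak14} and \cite{Zha17}.

We show here that the conditions \eqref{admissible} are sufficient, up to rounding the slopes. More precisely, Theorem \ref{maintheorem} states that for $p>2r$ an admissible type of rank $r$ is realizable as soon as
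\begin{equation}\label{rounding}
\lceil\mu_i\rceil-\lfloor\mu_{i+1}\rfloor\leq2g-2\quad\text{for } 1\leq i<m.
\end{equation}
The curve, the ranks $r_i$ and the degree are arbitrary, and the bound on $p$ does not involve the genus. For an admissible type, the $i$-th inequality in \eqref{rounding} holds whenever $\mu_i$ or $\mu_{i+1}$ is an integer, and whenever $\mu_i-\mu_{i+1}\leq2g-3$.

Up to scaling we get a complete answer. If $p>r$, a type of rank $r$ is admissible if and only if it becomes realizable after multiplying all ranks and degrees by some integer prime to $p$ (Corollary \ref{multiples}). Without scaling, the classification is complete for types with integral slopes or with equal ranks $r_i$ if $p>r$, and for all types of rank $r\leq4$ if $p>2r$. It is not complete in general: some admissible types with a gap in the interval $(2g-3,2g-2]$ between two non-integral slopes remain undecided (Question \ref{question}). In the last section we translate the result into a statement on Hilbert-Kunz multiplicities.

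The proof has two parts. First we construct bundles whose pull-back carries a full flag with prescribed numerical data. This part builds on the description of dormant opers as subsheaves of $F_*L$ due to Joshi and Pauly \cite{JP15}, on the use of the Vafa-Intriligator formula to count them due to Wakabayashi \cite{Wak14}, and on the Pl\"ucker argument of Eisenbud and Harris \cite{EH83}. Then we deform these bundles until suitable segments of the flag become semistable. The picture behind this part is the torus action on moduli of connections and Higgs bundles, as studied by Simpson \cite{Sim10} and by Hausel and Hitchin \cite{HH22}, although we use none of their results.

\section{Transversal flags}
We write $\omega$ for the canonical bundle of $X$. For a bundle $E$ on $X'$, the pull-back $F^*E$ has a canonical connection $\nabla$. By Cartier's theorem \cite[Theorem 5.1]{Kat70}, the functor $E\mapsto(F^*E,\nabla)$ is an equivalence between bundles on $X'$ and connections on $X$ with vanishing $p$-curvature. The same holds in families.

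\begin{Def}
Let $(V,\nabla)$ be a bundle of rank $r$ with a connection, let $0=V_0\subset V_1\subset\dots\subset V_r=V$ be a full flag of subbundles and put $L_a=V_a/V_{a-1}$. The flag is \emph{transversal} if for $0<a<r$ we have $\nabla V_a\subseteq V_{a+1}\otimes\omega$ and the induced linear map $\theta_a:L_a\rightarrow L_{a+1}\otimes\omega$ is not zero. The zero divisors $D_a$ of the maps $\theta_a$ are the \emph{divisors of the flag}.
\end{Def}

For $a<b$ we then have
\begin{equation}\label{homformula}
\cHom(L_a,L_b)\cong\cO_X(D_a+\dots+D_{b-1})\otimes\omega^{a-b}.
\end{equation}

Let $L$ be a line bundle on $X$ and let $E\subseteq F_*L$ be a subsheaf of rank $r<p$. After trivializing $L$ at a point $x$, the stalk of $E$ is an $\cO_{X',F(x)}$-submodule of $\cO_{X,x}$. For each residue class modulo $p$ which occurs among the orders of its elements, we choose an element of smallest order in this class. These elements are linearly independent, and they generate the stalk by Krull's intersection theorem. So they form a basis $f_1,\dots,f_r$ whose orders
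\begin{equation*}
o_1(x)<\dots<o_r(x)
\end{equation*}
are pairwise incongruent modulo $p$. We call these numbers the \emph{orders} of $E$ at $x$.

\begin{Lemma}\label{wronskian}
Let $E\subseteq F_*L$ be a subsheaf of rank $r<p$. Then
\begin{equation}\label{plucker}
\sum_{x\in X}\sum_{j=1}^r\big(o_j(x)-j+1\big)=r\deg L+r(r-1)(g-1)-p\deg E.
\end{equation}
The bundle $F^*E$ has a transversal flag with $L_r=\mathrm{im}(F^*E\rightarrow L)$, and its divisors satisfy
\begin{equation*}
\ord_xD_{r-j}=o_{j+1}(x)-o_j(x)-1.
\end{equation*}
Every transversal flag on the Frobenius pull-back of a bundle of rank $r$ arises in this way, with $L=L_r$.
\end{Lemma}

\begin{proof}
Let $u:V=F^*E\rightarrow L$ be the adjoint map and let $z$ be a local parameter at $x$. We define $V_{r-j}$ as the sheaf of sections $v$ with $u(\nabla_{d/dz}^cv)=0$ for $0\leq c<j$. By the Leibniz rule, in the basis $f_1,\dots,f_r$ this is the kernel of the matrix of derivatives $(f_b^{(c)})_{c<j}$. The maximal minor of this matrix on a set $B$ of columns has order exactly $\sum_{b\in B}o_b(x)-\binom j2$. Indeed, its leading coefficient is a Vandermonde determinant in the orders, up to a unit, and the orders are distinct modulo $p$.

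It follows that $V_{r-j}$ is a subbundle of rank $r-j$. Comparing the minors of sizes $j$ and $j+1$, we see that $v\mapsto u(\nabla_{d/dz}^jv)\,dz^j$ defines an embedding $L_{r-j}\rightarrow L\otimes\omega^j$ which vanishes at $x$ to order $o_{j+1}(x)-j$. These embeddings are compatible with the maps $\theta_a$. This gives the formula for the divisors, and summing the degrees of the $L_a$ gives \eqref{plucker}.

Conversely, a transversal flag satisfies $V_{a-1}=\ker(V_a\rightarrow(V/V_a)\otimes\omega)$, so it is obtained from $u:V\rightarrow L_r$ by the recipe above. A section of $E$ in the kernel of $E\rightarrow F_*L_r$ is horizontal and killed by $u$, hence it lies in $V_0=0$.
\end{proof}

\begin{Lemma}\label{stable}
Let $E$ be a bundle of rank $r<p$. If $V=F^*E$ has a transversal flag with $\deg V_a>a\mu(V)$ for $0<a<r$, then $E$ is stable.
\end{Lemma}

\begin{proof}
Let $E'\subset E\subseteq F_*L_r$ have rank $j$, with $0<j<r$. The Wronskian of a local basis of $E'$ is not zero, so $F^*E'\rightarrow V/V_{r-j}$ is injective. Therefore $p\deg E'\leq\deg V-\deg V_{r-j}<jp\,\mu(E)$.
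\end{proof}

\section{Subsheaves with Schubert conditions}
We fix integers $0<r<n$. All partitions in this section have at most $r$ rows and at most $n-r$ columns, and $s_\lambda$ denotes the Schur polynomial.

Let $H$ be the quantum cohomology ring of the complex Grassmannian $\mathrm{Gr}(r,n)$, with the quantum parameter set equal to $1$. We collect some of its properties from \cite{Ber97} and \cite{Pos05}. The Schubert classes $\sigma_\lambda$ form a basis with non-negative structure constants, and $\sigma_\lambda$ is expressed in the classes $e_a:=\sigma_{(1^a)}$ by the usual Jacobi-Trudi formula. We also index the basis by the $r$-element subsets $I=\{\lambda_i+r-i\}$ of $\ZZ/n$. The quantum Pieri rule then reads
\begin{equation*}
e_a\,\sigma_I=\sum\sigma_{I'},
\end{equation*}
where the sum runs over all ways of adding $1$ to exactly $a$ elements of $I$ so that the resulting $r$ elements are distinct. The class of a point is $e_r^{n-r}$. The \emph{quantum Euler class} is $\epsilon=\sum_\lambda\sigma_\lambda\sigma_{\lambda^\vee}$, where $\lambda^\vee$ is the complementary partition.

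\begin{Theo}[Vafa-Intriligator formula, \cite{MO07}]\label{vafa}
Let $C$ be a smooth complex projective curve of genus $g\geq1$. Let $\mathrm{Quot}$ be the scheme of subsheaves of $\cO_C^n$ of rank $r$ and degree $-e$, and let $\mathcal{S}_x$ be the restriction of the universal subsheaf to $\{x\}\times\mathrm{Quot}$. If $\sum_j|\lambda^j|=ne-r(n-r)(g-1)$, then
\begin{equation*}
\int_{[\mathrm{Quot}]^{\mathrm{vir}}}\prod_js_{\lambda^j}(\mathcal{S}_x^*)
\end{equation*}
equals, up to a non-zero factor, the trace of the multiplication by $\epsilon^{g-1}\prod_j\sigma_{\lambda^j}$ on $H$.
\end{Theo}

Marian and Oprea write this number as a sum over roots of unity. To read it as a trace, one identifies $H\otimes\mathbb{C}$ with the ring of functions on the $r$-element sets $Z$ of roots of $z^n=(-1)^{r-1}$. Then $\sigma_\lambda$ becomes $s_\lambda(Z)$, and $\epsilon$ becomes the product of the differences $z-w$ of roots with $z\in Z$ and $w\notin Z$; see \cite{ST97} and \cite{Abr00}.

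Let $W$ be a bundle of rank $n$ on a curve, with a full flag $W(x)=W^0\supset\dots\supset W^n=0$ in the fiber at a point $x$. A subsheaf $E\subseteq W$ of rank $r$ \emph{satisfies the condition $\lambda$ at $x$} if for $1\leq j\leq r$ the map
\begin{equation*}
E(x)\longrightarrow W(x)/W^{j-1+\lambda_{r+1-j}}
\end{equation*}
has rank less than $j$.

\begin{Lemma}\label{schubert}
Let $W$ be a bundle of rank $n$ on $X'$, where $\gcd(n,r)=1$. Suppose that at finitely many points $x$ we are given a full flag in $W(x)$ and a partition $\lambda^x$, and that
\begin{equation*}
\sum_x|\lambda^x|=r\deg W-nd-r(n-r)(g-1)
\end{equation*}
for an integer $d$. Assume that every $\lambda^x$ has one column, or that $n>2r$ and every $\lambda^x$ has at most two columns. Then some subsheaf of $W$ of rank $r$ and degree $d$ satisfies all the conditions $\lambda^x$.
\end{Lemma}

\begin{proof}
The curve, the bundle, the points and the flags lift to the ring of Witt vectors of $k$. The conditions define a closed subscheme of the relative Quot scheme, which is projective. So it is enough to prove the statement over $\mathbb{C}$.

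After twisting by a line bundle, we may assume that $W\subseteq\cO^n$, and that the cokernel is a sum of skyscraper sheaves of length one at distinct points $y$, different from the points $x$. A subsheaf of $\cO^n$ lies in $W$ if and only if it satisfies the condition $(1^r)$ for a suitable flag at each $y$. Adding these conditions preserves the hypotheses, so we may assume $W=\cO^n$. We put $e=-d$.

By the formula of Kempf and Laksov \cite{KL74}, the class $s_{\lambda^x}(\mathcal{S}_x^*)$ is supported on the closed subset of $\mathrm{Quot}$ where the condition at $x$ holds. If these subsets had empty intersection, the product of the classes would vanish. Hence by Theorem \ref{vafa} it suffices to show that $\epsilon^{g-1}\prod\sigma_{\lambda^x}$ has positive trace. Since $\epsilon-e_r^{n-r}$ is a non-negative combination of Schubert classes, we only need one positive diagonal entry in the matrix of
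\begin{equation}\label{product}
e_r^{(n-r)(g-1)}\prod_x\sigma_{\lambda^x}.
\end{equation}

For $t\in\ZZ$ we consider the set
\begin{equation*}
I_t=\left\{\left\lfloor\frac{in+t}{r}\right\rfloor:\ 0\leq i<r\right\}\subset\ZZ/n.
\end{equation*}
We claim that $\sigma_{I_{t+|\lambda|}}$ occurs in $\sigma_\lambda\sigma_{I_t}$ for each factor $\sigma_\lambda$ of \eqref{product}. This will finish the proof, because the sizes of the factors add up to $ne$, and $I_{t+n}=I_t$.

As $n$ and $r$ are coprime, in passing from $t$ to $t+s$ every element advances by $\lfloor s/r\rfloor$ or $\lceil s/r\rceil$, and the total advance is $s$. For one column the claim now follows from the Pieri rule. If $\lambda$ has two columns, of lengths $a\geq b$, then $\sigma_\lambda=e_ae_b-e_{a+1}e_{b-1}$. In this case $n>2r$, so the elements of $I_t$ are at distance at least $2$, and the first of two Pieri moves never produces a collision. Two Pieri moves of total size $a+b$ from $I_t$ to $I_{t+a+b}$ preserve the cyclic order, so they advance each element by the amount described above. Exactly $w=\min(a+b,2r-a-b)$ elements advance by $1$, and each of these may do so in either move. Thus the coefficient in question is
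\begin{equation*}
\binom{w}{h}-\binom{w}{h+1},\qquad\text{where } h=\frac{w+a-b}{2}.
\end{equation*}
It is positive since $w/2\leq h\leq w$.
\end{proof}

\begin{Prop}\label{flags}
Let $\ell_1,\dots,\ell_r$ be integers whose sum is divisible by $p$, and let $L$ be a line bundle of degree $\ell_r$ on $X$. Let $D_1,\dots,D_{r-1}$ be reduced effective divisors with
\begin{equation*}
\deg D_a=2g-2-\ell_a+\ell_{a+1}.
\end{equation*}
Assume that $p>r$ and the $D_a$ are pairwise disjoint, or that $p>2r$ and no point lies on three of them. Then there is a bundle $E$ of rank $r$ on $X'$ with a transversal flag on $F^*E$ which has divisors $D_a$ and satisfies $L_r\cong L$, hence $\deg L_a=\ell_a$. Up to isomorphism there are only finitely many such bundles with flag.
\end{Prop}

\begin{proof}
We write $\sum\ell_a=pd$ and $W=F_*L$. This bundle has rank $p$ and degree $\ell_r+(p-1)(g-1)$. Its fiber $L/L(-px)$ at $F(x)$ is filtered by the order of vanishing. Let $\lambda^x$ be the partition with one column of length $a$ for each $D_a$ containing $x$. Then
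\begin{equation*}
\sum_x|\lambda^x|=\sum_aa\deg D_a=r\ell_r+r(r-1)(g-1)-pd=r\deg W-pd-r(p-r)(g-1).
\end{equation*}
Let $Q$ be the projective scheme of subsheaves $E\subseteq W$ of rank $r$ and degree $d$ which satisfy all the conditions $\lambda^x$. It is not empty by Lemma \ref{schubert}.

The condition $\lambda^x$ says that $o_j(x)\geq j-1+\lambda^x_{r+1-j}$ for all $j$. By \eqref{plucker}, equality must then hold for all $j$ and at all points of $X$. So by Lemma \ref{wronskian} every point of $Q$ gives a bundle with a flag as required, and every such bundle with flag comes from a point of $Q$.

It remains to see that $Q$ is finite. Let $x$ be a point outside the divisors $D_a$. For $E\in Q$ the fiber of $E$ at $F(x)$ maps isomorphically to $L/L(-rx)$, so it lies in a fixed affine chart of the Grassmannian of $L/L(-px)$. As $Q$ is projective, this fiber is constant on each connected component of $Q$. The sheaves $E\in Q$ are subbundles of $W$, because all their orders are less than $p$. Hence they are determined by their general fibers, and each component of $Q$ is a point.
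\end{proof}

\section{Frobenius pull-backs of prescribed type}
The quotients of a full flag have integral slopes. We need two lemmas in order to reach other slopes. The first one iterates a well-known stability criterion for extensions.

\begin{Lemma}\label{farey}
Let $B$ be a bundle of rank $n$ and degree $d$, with a full flag such that $\deg B_c=\lfloor cd/n\rfloor$ for all $c$. Suppose that the extension
\begin{equation*}
0\rightarrow B_c/B_{c-1}\rightarrow B_{c+1}/B_{c-1}\rightarrow B_{c+1}/B_c\rightarrow0
\end{equation*}
does not split whenever $cd/n\notin\ZZ$. Then $B$ is semistable.
\end{Lemma}

\begin{proof}
Cutting the flag at the indices with $cd/n\in\ZZ$, we reduce to the case where $n$ and $d$ are coprime. We show by induction on $n$ that $B$ is then stable. For $n>1$ we choose $n',d'$ with $0<n'<n$ and $n'd-nd'=1$, and we put $A=B_{n'}$ and $C=B/A$. The triangle with vertices $(0,0)$, $(n',d')$, $(n,d)$ contains no further lattice point. So the induced flags on $A$ and $C$ satisfy the hypotheses, and both bundles are stable. The extension of $C$ by $A$ does not split, since its subquotient $B_{n'+1}/B_{n'-1}$ does not.

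Consider the additive function $\varphi=n'\deg-d'\rk$. On subsheaves of $A$ we have $\varphi\leq0$, with equality only for $0$ and $A$. On subsheaves of $C$ we have $\varphi\leq1$, with equality only for $C$. Hence a subsheaf $N\subseteq B$ with $\varphi(N)\geq1$ maps onto $C$ and meets $A$ in $0$ or in $A$. The first case would split the extension, so $N=B$. Every other non-zero subsheaf has slope at most $d'/n'<d/n$.
\end{proof}

\begin{Lemma}\label{codimension}
Let $E$ be a stable bundle on $X'$ of rank $r$ prime to $p$. Consider a family of connections on $X$ with constant determinant connection, parametrized by a $k$-scheme $T$ of finite type, whose member at $o\in T(k)$ is $(F^*E,\nabla)$. Then the locus where the $p$-curvature vanishes is defined in $\widehat{\cO}_{T,o}$ by $(r^2-1)(g-1)$ equations.
\end{Lemma}

\begin{proof}
We put $h=(r^2-1)(g-1)$. The de Rham complex of the traceless endomorphisms of $F^*E$ has $H^0=0$ because $E$ is stable, and $H^2=0$ by duality. So its $H^1$ has dimension $2h$, and the deformations of $(F^*E,\nabla)$ with fixed determinant are pro-represented by a quotient of a power series ring in $2h$ variables. By Cartier's theorem, the closed subfunctor where the $p$-curvature vanishes is the functor of deformations of $E$ with fixed determinant. The latter is formally smooth of dimension $h$, so its ideal is generated by $h$ elements.
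\end{proof}

\begin{Theo}\label{maintheorem}
Let $X$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic $p$, and let $\tau$ be an admissible type of rank $r$. Assume that one of the following holds.
\begin{enumerate}
\item $p>r$ and all slopes $\mu_i$ are integers.
\item $p>2r$ and $\lceil\mu_i\rceil-\lfloor\mu_{i+1}\rfloor\leq2g-2$ for $1\leq i<m$.
\end{enumerate}
Then there is a stable bundle $E$ on $X'$ such that $F^*E$ has type $\tau$.
\end{Theo}

We fix some notation for the proof. Put $a_i=r_1+\dots+r_i$, and let $P:[0,r]\rightarrow\mathbb{R}$ be the concave function with $P(0)=0$ and slope $\mu_i$ on $[a_{i-1},a_i]$. The numbers $a_0=0,a_1,\dots,a_m=r$ are the \emph{vertices}, and the other $r-m$ integers between $0$ and $r$ are called \emph{interior}. The $i$-th \emph{block} is the set $\{a_{i-1}+1,\dots,a_i\}$. We set
\begin{equation*}
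\ell_a=\lceil P(a)\rceil-\lceil P(a-1)\rceil,\qquad\delta_a=2g-2-\ell_a+\ell_{a+1},\qquad J=\{a\in\ZZ:\ P(a)\notin\ZZ\}.
\end{equation*}
On the $i$-th block each $\ell_a$ is $\lfloor\mu_i\rfloor$ or $\lceil\mu_i\rceil$. The first one is $\lceil\mu_i\rceil$ and the last one is $\lfloor\mu_i\rfloor$. Thus $2g-3\leq\delta_a\leq2g-1$ for interior $a$, and $\delta_a\leq2g-2$ if moreover $a$ is adjacent to a vertex. For a vertex $v=a_i$ with $0<v<r$, the inequality \eqref{rounding} says precisely that
\begin{equation}\label{room}
\delta_v\geq\#\big(J\cap\{v-1,v+1\}\big).
\end{equation}

\begin{proof}
Suppose first that $m=1$. The direct image of a line bundle under a cyclic \'etale cover of degree $r$ has semistable Frobenius pull-back, and its degree is arbitrary. This property is open, and stable bundles are dense in the irreducible stack of bundles of given rank and degree. So the theorem holds in this case. From now on $m\geq2$, so that $P(a)>aP(r)/r$ for $0<a<r$.

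In case (1) we apply Proposition \ref{flags} to disjoint reduced divisors of degrees $\delta_a$. The resulting bundle $E$ is stable by Lemma \ref{stable}. Each quotient $V_{a_i}/V_{a_{i-1}}$ is an iterated extension of line bundles of degree $\mu_i$, so it is semistable, and $F^*E$ has type $\tau$. The rest of the proof deals with case (2).

\smallskip
\emph{Step 1: the initial bundle.} We choose distinct points $x_a\in X$ for $a\in J$. For each vertex $0<v<r$ we choose a reduced divisor $D_v$ of degree $\delta_v$, which consists of those of the points $x_{v-1},x_{v+1}$ that are defined and of new points. This is possible by \eqref{room}. For interior $a$ we let $D_a$ be a general effective divisor of degree $\delta_a$, with one exception: if $g=2$ and $\delta_a=3$, then $D_a$ is the sum of a general canonical divisor and a general point.

No point lies on three of these divisors. Proposition \ref{flags} yields a bundle $E_0$ and a transversal flag on $V=F^*E_0$ with divisors $D_a$ and with $\deg V_a=\lceil P(a)\rceil$. By Lemma \ref{stable}, $E_0$ is stable. We record two properties of the line bundles $L_a$.
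\begin{enumerate}
\item[(a)] If $a$ and $b\geq a+2$ lie in the same block, then $H^1(\cHom(L_a,L_b)\otimes\omega)=0$.
\item[(b)] For $a\in J$ there is a principal part at $x_a$ of a rational section of $\cHom(L_a,L_{a+1})$ whose class in $H^1(\cHom(L_a,L_{a+1}))$ is not zero. If $a$ is adjacent to a vertex, it can be chosen with a simple pole.
\end{enumerate}
For (a), note that the class of $D_a+D_{a+1}$ is general in the Picard variety of its degree. So by \eqref{homformula} the bundle $\cHom(L_b,L_a)$ is general of degree at most $1\leq g-1$. It has no sections, and (a) follows by Serre duality.

For (b), the bundle $M=\cHom(L_a,L_{a+1})$ has negative Euler characteristic unless $g=2$ and $\delta_a=3$. In that case it is the bundle of a point. So $H^1(M)\neq0$ always, and every class is represented by a principal part at $x_a$. If $a$ is adjacent to a vertex, then $M(x_a)$ is either general of degree $1$ or non-trivial of degree $0$. Hence $H^0(M(x_a))=0$, and a simple pole gives a non-zero class.

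\smallskip
\emph{Step 2: a family of bundles.} Let $\mathfrak{B}$ be the stack of bundles $U$ with a full flag, together with isomorphisms
\begin{equation*}
\det U\cong\det V,\qquad\cHom(U_v/U_{v-1},U_{v+1}/U_v)\cong\cHom(L_v,L_{v+1})
\end{equation*}
for the vertices $0<v<r$. The corresponding $m$ characters of the Borel subgroup of $\mathrm{GL}_r$ are linearly independent modulo $p$, since $p\nmid r$. So $\mathfrak{B}$ is smooth. Its dimension at $V_\bullet$ is $(r-m)(g-1)-\chi(\mathfrak{n})$, where $\mathfrak{n}$ is the sheaf of endomorphisms of $V$ that map each $V_a$ into $V_{a-1}$. We choose a smooth affine chart $S\rightarrow\mathfrak{B}$ of relative dimension $c$, with a point $o$ over $V_\bullet$. Then
\begin{equation}\label{dimS}
\dim_oS=c+(r-m)(g-1)-\chi(\mathfrak{n}).
\end{equation}

Let $\mathcal{U}$ be the tautological bundle on $X\times S$, with quotients $\mathcal{L}_a$. Let $X^\circ\subset X$ be an affine open set containing the points $x_a$, and fix a splitting $\mathcal{U}=\bigoplus\mathcal{L}_a$ of the flag over $X^\circ\times S$. For $a\in J$ we extend the principal part from (b) to a rational homomorphism $\xi_a:\mathcal{L}_a\rightarrow\mathcal{L}_{a+1}$ on $X^\circ\times S$, with a pole of the same order along $\{x_a\}\times S$ and no other poles.

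Let $t$ be the coordinate on $\mathbb{A}^1$. We define a bundle $\mathcal{U}'$ on $X\times S\times\mathbb{A}^1$ which coincides with $\mathcal{U}$ away from the points $x_a$, and with $(1+t\xi_a)\,\mathcal{U}$ near $x_a$. The operators $1+t\xi_a$ have determinant $1$, and they preserve $\mathcal{U}_v$ generically for every vertex $v$. So $\det\mathcal{U}'=\det V$, and $\mathcal{U}'$ has subbundles $\mathcal{U}'_{a_i}$ whose quotients $\mathcal{B}_i=\mathcal{U}'_{a_i}/\mathcal{U}'_{a_{i-1}}$ have rank $r_i$ and degree $d_i$. For $v=a_i$ with $0<v<r$ consider the rational map
\begin{equation*}
\psi_i:\ \mathcal{B}_i\longrightarrow\mathcal{L}_v\xrightarrow{\ \theta_v\ }\mathcal{L}_{v+1}\otimes\omega\longrightarrow\mathcal{B}_{i+1}\otimes\omega.
\end{equation*}
The first arrow has at most a simple pole at $x_{v-1}$, the last one has at most a simple pole at $x_{v+1}$, and there are no other poles. Since $\theta_v$ vanishes at these points, $\psi_i$ is regular.

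We claim that the bundles $\mathcal{B}_i$ are semistable at all points $(s,t)$ with $t\neq0$ in a neighbourhood of $(o,0)$. We split the flag on a second affine open set which covers $X$ together with $X^\circ$. The transition matrix of $\mathcal{U}_{a_i}/\mathcal{U}_{a_{i-1}}$ then has entries $h_{ab}:\mathcal{L}_b\rightarrow\mathcal{L}_a$ with $a\leq b$. For $t\neq0$, conjugation by $\mathrm{diag}(t^a)$ replaces $h_{ab}$ by $t^{b-a}h_{ab}$, and $1+t\xi_a$ by $1+\xi_a$. The new data are regular at $t=0$, so they define a second family over $S\times\mathbb{A}^1$ which is isomorphic to $\mathcal{B}_i$ for $t\neq0$.

At $(o,0)$ this second family is the direct sum of the $L_a$ in the block, modified by the operators $1+\xi_a$. The last $j$ summands span a subbundle of degree $d_i-\lceil(r_i-j)\mu_i\rceil=\lfloor j\mu_i\rfloor$. If $j\mu_i\notin\ZZ$, then $a=a_i-j$ lies in $J$, and the corresponding subquotient of rank two is the extension of $L_a$ by $L_{a+1}$ defined by $\xi_a$. It does not split, by (b). So this bundle is semistable by Lemma \ref{farey}, and the claim follows from the openness of semistability.

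\smallskip
\emph{Step 3: a lower bound.} Let $T$ be the scheme of triples $(s,t,\nabla)$, where $\nabla$ is a connection on $\mathcal{U}'_{s,t}$ with the following properties: it induces the canonical connection on $\det V$, it maps $\mathcal{U}'_{a_i}$ to $\mathcal{U}'_{a_{i+1}}\otimes\omega$, and it induces the maps $\psi_i$ on the quotients. The canonical connection of $V$ is a point of $T$ over $(o,0)$, which we again call $o$.

Locally on $X$ such connections exist, and they form a torsor under $\mathfrak{p}\otimes\omega$, where $\mathfrak{p}$ is the sheaf of traceless endomorphisms preserving all $\mathcal{U}'_{a_i}$. If we allow poles along a divisor $Z$ of large degree, the sections of this torsor form an affine bundle of rank $\chi(\mathfrak{p}\otimes\omega)+\rk\mathfrak{p}\cdot\deg Z$ over $S\times\mathbb{A}^1$. Inside it, $T$ is locally defined by $\rk\mathfrak{p}\cdot\deg Z$ equations. Hence
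\begin{equation*}
\dim_oT\geq\dim_oS+1+\chi(\mathfrak{p}\otimes\omega).
\end{equation*}

On $T_0=\{t=0\}$ the bundle carries the full flag $\mathcal{U}_\bullet$. Let $\mathfrak{p}'\subseteq\mathfrak{p}$ be the subsheaf of elements that map each $\mathcal{U}_a$ into $\mathcal{U}_{a+1}$. Because of the form of the $\psi_i$, the second fundamental form of $\nabla$ gives a section of $(\mathfrak{p}/\mathfrak{p}')\otimes\omega$ which vanishes if and only if $\nabla\mathcal{U}_a\subseteq\mathcal{U}_{a+1}\otimes\omega$ for all $a$. At $o$, the bundle $\mathfrak{p}/\mathfrak{p}'$ is filtered by the $\cHom(L_a,L_b)$ with $b\geq a+2$ in the same block. So by (a) this vanishing amounts to $\chi((\mathfrak{p}/\mathfrak{p}')\otimes\omega)$ equations on $T_0$ near $o$. We extend these equations arbitrarily to a neighbourhood of $o$ in $T$.

Let $Y$ be the closed subscheme of this neighbourhood where the extended equations hold and the $p$-curvature vanishes. It contains $o$, and Lemma \ref{codimension} gives
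\begin{equation*}
\dim_oY\geq\dim_oS+1+\chi(\mathfrak{p}'\otimes\omega)-(r^2-1)(g-1).
\end{equation*}
At $o$, the bundle $\mathfrak{p}'$ is filtered by $\mathfrak{n}$, by $\cO_X^{r-1}$ and by the $\cHom(L_a,L_{a+1})$ with $a$ interior. With $\delta=\sum_{a\text{ interior}}\delta_a$ we obtain
\begin{equation*}
\chi(\mathfrak{p}'\otimes\omega)=\chi(\mathfrak{n})+r(r-1)(g-1)+(r-1)(g-1)+\delta-(r-m)(g-1).
\end{equation*}
Together with \eqref{dimS} this yields
\begin{equation}\label{lower}
\dim_oY\geq c+\delta+1.
\end{equation}

\smallskip
\emph{Step 4: an upper bound at $t=0$.} After shrinking $Y$, the full flag is transversal at every point of $Y_0=Y\cap T_0$. Its divisors with interior indices define a morphism
\begin{equation*}
Y_0\longrightarrow\prod_{a\text{ interior}}\mathrm{Sym}^{\delta_a}X,
\end{equation*}
whose target has dimension $\delta$. Along the fiber through $o$, all the divisors of the flag are equal to the given ones. Since the determinant is fixed, \eqref{homformula} leaves finitely many possibilities for the last quotient. So by Proposition \ref{flags} only finitely many isomorphism classes of connections with flag occur in this fiber.

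The isomorphisms in the definition of $\mathfrak{B}$ add no further classes. Those at the vertices are determined by the requirement that $\nabla$ induce $\theta_v$. The one on the determinant is horizontal, so it is unique up to a scalar, and this scalar is absorbed by a homothety. As $S\rightarrow\mathfrak{B}$ has relative dimension $c$, the points of $T_0$ in one isomorphism class form a constructible set of dimension at most $c$. We conclude that $\dim_oY_0\leq c+\delta$.

By \eqref{lower}, every neighbourhood of $o$ in $Y$ contains a closed point with $t\neq0$. By Cartier's theorem the family over $Y$ is the Frobenius pull-back of a family of bundles on $X'$, and these are stable near $o$ because $E_0$ is. At a point near $o$ with $t\neq0$ the quotients $\mathcal{B}_i$ are semistable by Step 2, so they are the Harder-Narasimhan quotients. The bundle at such a point proves the theorem.
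\end{proof}

Passing to \'etale covers allows us to round to a finer lattice.

\begin{Cor}\label{cover}
Let $\tau$ be an admissible type of rank $r$, and let $N$ be a common divisor of the $r_i$ which is prime to $p$. Assume that $p>r/N$ and all $N\mu_i$ are integers, or that $p>2r/N$ and each interval $[\mu_i,\mu_{i+1}+2g-2]$ meets $\frac1N\ZZ$. Then $\tau$ is realizable.
\end{Cor}

\begin{proof}
Let $\pi:C\rightarrow X$ be a connected cyclic \'etale cover of degree $N$, and let $\pi':C'\rightarrow X'$ be its Frobenius twist. The type $((r_i/N,d_i))_i$ has slopes $N\mu_i$, and $2g(C)-2=N(2g-2)$. So by Theorem \ref{maintheorem} it is realized by a stable bundle $G$ on $C'$. A non-trivial automorphism of $C'$ acts non-trivially on the Jacobian. After twisting $G$ by a general line bundle of degree $0$, we may therefore assume that its Galois conjugates have pairwise distinct determinants.

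We put $E=\pi'_*G$. Then $\pi'^*E$ is a direct sum of pairwise non-isomorphic stable bundles of the same slope, which are permuted transitively by the Galois group. Hence $E$ is stable. Since $\pi$ is \'etale, we have $F^*E\cong\pi_*F^*G$, and $\pi_*$ preserves degrees and semistability. So $F^*E$ has type $\tau$.
\end{proof}

\begin{Cor}\label{multiples}
Let $\tau$ be a type of rank $r<p$. Then $\tau$ is admissible if and only if $((Nr_i,Nd_i))_i$ is realizable for some $N\geq1$ prime to $p$. One can take for $N$ the least common denominator of the slopes.
\end{Cor}

\begin{proof}
The conditions \eqref{admissible} are not affected by a factor prime to $p$. The denominators of the slopes are at most $r$, so their least common multiple is prime to $p$, and Corollary \ref{cover} applies to the scaled type.
\end{proof}

\begin{Ex}
Let $\tau=((2,1),(3,-1))$. Then $(\ell_a)=(1,0,0,0,-1)$ and $J=\{1,3,4\}$. The pull-back of the initial bundle $E_0$ has type $((1,1),(3,0),(1,-1))$, and the deformation in Steps 2--4 lowers it to $\tau$. So $\tau$ is realizable on every curve of genus at least $2$ in characteristic $p\geq11$.
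\end{Ex}

\begin{Ex}
Let $\tau$ be admissible with $r_1=\dots=r_m$ and $p>r$. Then Corollary \ref{cover} applies with $N=r_1$, so $\tau$ is realizable. An admissible type which violates \eqref{rounding} has two non-integral slopes. If its rank is at most $4$, it therefore has $r_1=r_2=2$. It follows that for $r\leq4$ and $p>2r$ every admissible type is realizable.
\end{Ex}

\begin{Rem}
A lower bound on $p$ which is linear in $r$ cannot be avoided. Suppose that $E$ realizes the type with all $r_i=1$ and all gaps equal to $2g-2$, and let $L$ be the last quotient of $F^*E$. Then there is a non-zero map $E\rightarrow F_*L$, and $F_*L$ is stable by \cite{LP08}. Comparing slopes gives $r\leq p$.
\end{Rem}

The first admissible types which we cannot decide have rank $5$. An example has $r_1=2$, $r_2=3$ and $\mu_1-\mu_2=2g-2-\frac16$.

\begin{Que}\label{question}
Is every admissible type of rank $r$ realizable when $p>2r$?
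\end{Que}

\section{Hilbert-Kunz multiplicities}
Let $R$ be a two-dimensional normal standard graded $k$-domain. Assume that $X=\mathrm{Proj}\,R$ has genus $g\geq2$, and write $\deg X=\deg\cO_X(1)$. In this section we identify the schemes $X$ and $X'$, so that $F$ is the absolute Frobenius.

Let $I$ be an $R_+$-primary ideal generated by forms $f_0,\dots,f_r$ of degree $b$, and let $\mathrm{Syz}\subset\cO_X(-b)^{r+1}$ be their syzygy bundle. Suppose that the Harder-Narasimhan quotients of $F^{e*}\mathrm{Syz}$ are strongly semistable, with ranks $n_j$ and slopes $p^e\nu_j$. Brenner \cite{Bre06} and Trivedi \cite{Tri05} proved that
\begin{equation}\label{hkformula}
e_{HK}(I)=\frac{1}{2\deg X}\Big(\sum_jn_j\nu_j^2-(r+1)b^2(\deg X)^2\Big).
\end{equation}
For strongly semistable syzygy bundles this number depends only on $r$, $b$ and $\deg X$. For stable ones, Theorem \ref{maintheorem} allows us to prescribe a correction term of order $p^{-2}$.

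\begin{Theo}
Let $2\leq r<p$, and let $\ell_1\geq\dots\geq\ell_r$ be integers with sum $0$, not all zero, such that $\ell_a-\ell_{a+1}\leq2g-2$ for all $a$. For every $n\gg0$ there is an $R_+$-primary ideal $I$, generated by $r+1$ forms of degree $rn$ with stable syzygy bundle, such that
\begin{equation*}
e_{HK}(I)=\binom{r+1}{2}n^2\deg X+\frac{\ell_1^2+\dots+\ell_r^2}{2p^2\deg X}.
\end{equation*}
\end{Theo}

\begin{proof}
The proof of Theorem \ref{maintheorem}(1) gives a stable bundle $E$ of degree $0$ such that $F^*E$ has a full flag with quotients of degrees $\ell_1,\dots,\ell_r$. The Harder-Narasimhan quotients of $F^*E$ are iterated extensions of line bundles of equal degree, so they are strongly semistable. After a twist of degree $0$ we may assume that $\det E$ is trivial.

For $n\gg0$ the bundle $E^*(n)$ is globally generated, and on a curve $r+1$ general sections suffice to generate it. Dualizing, we get an exact sequence
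\begin{equation*}
0\rightarrow E(-n)\rightarrow\cO_X^{r+1}\xrightarrow{f_0,\dots,f_r}\cO_X(rn)\rightarrow0.
\end{equation*}
Since $R$ is normal, the $f_j$ are elements of $R$ of degree $rn$. They generate an $R_+$-primary ideal with syzygy bundle $E(-(r+1)n)$. The numbers $\nu_j$, repeated $n_j$ times, are $\ell_a/p-(r+1)n\deg X$ for $1\leq a\leq r$. Substituting them in \eqref{hkformula} gives the result.
\end{proof}

\end{document}
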